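\documentclass[11pt,letterpaper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{thmnonumber}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Kuranishi families for coisotropic submanifolds and foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deformation problems of coisotropic submanifolds and of smooth foliations are not elliptic. We show that both nevertheless have finite dimensional Kuranishi families, provided that parallel conormal covectors are large on a non-empty connected part of the universal cover of each leaf. Under this condition we describe all nearby coisotropic submanifolds up to Hamiltonian isotopy, and infinitesimal rigidity implies rigidity. Applications include local rigidity for actions of rank one lattices on tori.
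\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A compact Lagrangian submanifold $L$ has a finite dimensional local moduli space. By Weinstein's neighborhood theorem \cite{weinstein}, the Lagrangians near $L$ are classified, up to small Hamiltonian isotopies, by a neighborhood of the origin in $H^{1}(L)$.

For a compact coisotropic submanifold $C\subset(M,\omega)$ with characteristic foliation $\F$, the corresponding problem has a formal solution. Nearby submanifolds are sections of Gotay's local model $U\subset T^{*}\F$, the coisotropic ones are the Maurer-Cartan elements of an $L_\infty$-algebra, and the formal tangent space of the moduli space is the leafwise cohomology group $H^{1}(\F)$, see \cite{oh-park},\cite{equivalences}. However, the leafwise de Rham complex is not elliptic, so Kuranishi's method \cite{kuranishi} does not turn this into a description of actual submanifolds. Two results indicate what can happen:
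\begin{itemize}
\item Zambon \cite{zambon} found a coisotropic torus at which the space of coisotropic submanifolds is singular. In his example $H^{1}(\F)$ has infinite dimension.
\item Extending work of Ruan \cite{ruan}, Geudens \cite{geudens} showed that each class in the kernel of the transverse differentiation map $d_\nu:H^{1}(\F)\to H^{1}(\F;N^{*}\F)$ is tangent to a path of coisotropic submanifolds with foliation diffeomorphic to $\F$. He asked whether such deformations form a smooth space in a precise sense.
\end{itemize}
Neither result describes \emph{all} coisotropic submanifolds near $C$, and the problem of finding the moduli space of a concrete example was recently posed again in \cite{kim-oh}.

We show that the holonomy of $\F$ can take the place of ellipticity. A non-zero conormal covector $\xi$ extends by parallel transport over the universal cover of its leaf. We call $\F$ \emph{conormally connected} if the region where $|\xi|$ is large is always non-empty and connected, up to a fixed change of threshold (see Def.~\ref{def:cc}). Our main result is a Kuranishi theorem under this hypothesis (see Thm.~\ref{thm:main} and Cor.~\ref{cor:fixed}).

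\begin{main}
Let $C\subset(M,\omega)$ be a compact coisotropic submanifold whose characteristic foliation $\F$ is conormally connected. Then $H^{1}(\F)$ is finite dimensional, and there is a smooth family of submanifolds $C_t$, with $t$ near $0\in H^{1}(\F)$ and $C_0=C$, such that:
\begin{enumerate}[i)]
\item Every coisotropic submanifold $\mathcal{C}^\infty$-close to $C$ is carried by a small Hamiltonian isotopy to exactly one $C_t$. So the local moduli space is $\K=\{t: C_t\ \text{is coisotropic}\}$.
\item The deformations whose foliation is conjugate to $\F$ by a small diffeomorphism form a smooth submanifold $\K_\F\subset H^{1}(\F)$, contained in $\K$, with tangent space $\ker(d_\nu)$ at $0$.
\end{enumerate}
\end{main}

In particular, if $d_\nu=0$ then the moduli space is smooth and the deformations with fixed foliation are the only ones. If $H^{1}(\F)=0$ then $C$ is rigid.

The hypothesis holds for Lagrangians, for many locally homogeneous coisotropic submanifolds, and for some obstructed ones. Zambon's example shows that a hypothesis is needed. Ours excludes Riemannian foliations of positive codimension, about which we make no claim.

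\bigskip
\textbf{Overview of the paper.}

Section~\ref{sec:one} fixes notation and introduces conormally connected foliations.

In Section~\ref{sec:two}, we show that every nearby foliation, in a suitable gauge, solves a fixed point equation whose linearization contracts high frequencies. This remains true at distributions that are not integrable, which allows us to use the Nash-Moser theorem.

Section~\ref{sec:three} contains the proof of the Main Theorem, and of its counterpart for foliations, which needs no symplectic structure (see Thm.~\ref{thm:fol}).

\begin{thmnonumber}
If $\F$ is a conormally connected foliation of a compact manifold, then $H^{1}(\F;N\F)$ is finite dimensional. A neighborhood of its origin parametrizes a smooth family of distributions containing a conjugate of every foliation $\mathcal{C}^\infty$-close to $\F$. In particular, if $H^{1}(\F;N\F)=0$ then $\F$ is rigid.
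\end{thmnonumber}

Kuranishi families are known for transversely holomorphic foliations \cite{ghs}, where the problem is elliptic. For smooth foliations, Hamilton \cite{hamilton-fol} derived rigidity from the existence of tame homotopy operators, and Fisher \cite{fisher} did the same for group actions. These operators have to be constructed case by case, as in \cite{elkacimi}; see also \cite{geudens-zeiser}. Finite dimensional deformation spaces were found in special situations, notably by Ghys \cite{ghys}. The theorem above assumes no estimates, no vanishing of cohomology and no homogeneity.

Section~\ref{sec:four} gives applications. We determine the moduli spaces of coisotropic torus bundles, such as the families of abelian surfaces over compact Shimura curves. We also show that certain linear actions on tori of cocompact lattices in $SL(2,\R)$, $SL(2,\mathbb{C})$ and $SU(n,1)$ have only affine perturbations. For instance, a product of a hyperbolic surface group with $\Z/2\Z$ has a locally rigid action on $\T^{4}$. Local rigidity of toral actions is known in higher rank \cite{katok-spatzier},\cite{fisher-margulis}, and rigidity along paths was studied in \cite{hurder}. As far as we know, these rank one results are new.

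Several ideas are borrowed. Our hypothesis is modeled on the invariant of Bieri, Neumann and Strebel \cite{bns}. Passing from one escaping direction to another through high frequencies is a microlocal form of the higher rank trick for commuting toral automorphisms \cite{katok-katok},\cite{damjanovic}. The estimate proved in the Appendix is of the kind used for transfer operators in \cite{baladi},\cite{faure}.

\section{Background and setup}\label{sec:one}

Throughout, $C$ is a compact Riemannian manifold without boundary, $\F$ is a foliation of $C$, and $G$ is a complement to $T\F$. All spaces of maps carry the $\mathcal{C}^\infty$-topology. In a hypothesis, \emph{small} means sufficiently close to the trivial object (zero, the identity, or the inclusion). In a conclusion, it means tending to the trivial object when the data do.

\subsection{Deformations of foliations}

Distributions near $T\F$ are graphs
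\[
D_\alpha=\{X+\alpha(X):X\in T\F\},\qquad \alpha\in\Omega^{1}(\F;G).
\]
We call $\alpha$ \textbf{integrable} if $D_\alpha$ is. Identify $G$ with $N\F$, and fix a connection $\nabla$ on $G$ extending the Bott connection. Integrability is a smooth equation on $\alpha$, with linearization $d_\nabla\alpha=0$.

A small section $v\in\Gamma(G)$ defines a diffeomorphism $\phi_v(x):=\exp_x v(x)$. We write $\phi^{*}\alpha$ for the form with graph $(d\phi)^{-1}D_\alpha$. The linearization of $\phi_v^{*}\alpha$ at $(0,0)$ is $\alpha-d_\nabla v$. See \cite[\S1.3]{geudens} for these facts, which are due to Heitsch.

\subsection{Coisotropic submanifolds and Hamiltonian isotopies}\label{sub:coiso}

Suppose that $C\subset(M,\omega)$ is coisotropic, that $\omega_C=\omega|_{C}$ has rank $2m$, and that $T\F=\ker\omega_C$. Let $p:T^{*}\F\to C$ be the projection, $i$ the zero section, and $j:T^{*}\F\to T^{*}C$ the extension by zero on $G$. Gotay's theorem \cite{gotay} identifies a neighborhood of $C$ with a neighborhood $U$ of the zero section, with symplectic form $\Omega_G=p^{*}\omega_C+j^{*}\omega_{can}$. The image of an embedding $\Psi:C\to U$ is coisotropic exactly when $(\Psi^{*}\Omega_G)^{m+1}=0$.

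We use two facts from \cite[\S1.3 and Lemma~2.12]{geudens}. First, $\omega_C$ identifies $H^{1}(\F;N^{*}\F)$ with $H^{1}(\F;N\F)$. Second,
\begin{equation}\label{eq:kerdnu}
\ker(d_\nu)=\big\{[\beta|_{T\F}]:\ \beta\in\Omega^{1}(C),\ d\beta\ \text{is basic}\big\}.
\end{equation}

Let $\mathcal{X}:=\Omega^{1}(C)/dC^{\infty}(C)$, identified with the space of coclosed one-forms. For a small embedding $\Psi:C\to U$, take a small path $\Psi_s$ from $i$ to $\Psi$ and set
\[
b(\Psi):=-\int_0^1\Psi_s^{*}\big(\iota_{\dot\Psi_s}\Omega_G\big)\,ds\ \in\mathcal{X}.
\]
By Stokes' theorem this is independent of the path. For a small diffeomorphism $\phi$ of $C$, put $\beta\cdot\phi:=\phi^{*}\beta+b(i\circ\phi)$. The following form of Moser's argument is proved in \S\ref{app:flux}.

\begin{lemma}\label{lem:flux}
For small embeddings, sections, diffeomorphisms and forms, we have:
\begin{enumerate}[i)]
\item $\Psi^{*}\Omega_G=\omega_C-db(\Psi)$ and $b(\Psi\circ\phi)=b(\Psi)\cdot\phi$. For $\sigma\in\Gamma(U)$, $b(\sigma)=j(\sigma)$.
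\item There is a smooth map $(\Psi,\gamma)\mapsto\mathfrak{m}(\Psi,\gamma)$ with values in embeddings, such that $\mathfrak{m}(\Psi,0)=\Psi$ and $b(\mathfrak{m}(\Psi,\gamma))=b(\Psi)+\gamma$.
\item $b(\Psi)=b(\Psi')$ if and only if a small Hamiltonian isotopy takes $\Psi$ to $\Psi'$.
\end{enumerate}
\end{lemma}

By $i)$ and $ii)$, we have $(\beta\cdot\phi)\cdot\phi'=\beta\cdot(\phi\circ\phi')$.

\subsection{Conormally connected foliations}

\begin{defi}\label{def:cc}
The foliation $\F$ is \textbf{conormally connected} if there is a constant $\Lambda\geq1$ with the following property. For every leaf $L$ and every non-zero Bott-parallel section $\xi$ of $N^{*}\F$ over the universal cover $\widetilde{L}$, the set $\{|\xi|>\Lambda\}\subset\widetilde{L}$ is non-empty and lies in a single connected component of $\{|\xi|>1\}$.
\end{defi}

Since $\xi$ can be rescaled, a change of metric only affects the value of $\Lambda$.

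\begin{ex}
Suppose that a flow tangent to the leaves expands $N^{*}\F$ uniformly and exponentially. Then $\F$ is conormally connected. Indeed, the flow eventually pushes any path in $\widetilde{L}$ into $\{|\xi|>\Lambda\}$, and along the way it decreases $|\xi|$ by at most a fixed factor. This covers the smooth weak stable foliations of Anosov flows. Transversely symplectic examples are given in Section~\ref{sec:four}.
\end{ex}

A \textbf{leafwise isotopy} is a smooth family $(\gamma_t)_{0\leq t\leq1}$ of diffeomorphisms preserving $\F$ whose trajectories lie in leaves. For $\xi\in T_x^{*}C$, we write $\gamma_{t*}\xi:=\xi\circ(d_x\gamma_t)^{-1}$. The hypothesis enters our proofs only through the next lemma, which concerns all covectors.

\begin{lemma}\label{lem:isotopies}
Let $\F$ be conormally connected and let $\xi\in T_x^{*}C$ be a unit covector.
\begin{enumerate}[i)]
\item There is a leafwise isotopy $\gamma$ with $\gamma_0=\Id$ and $|\gamma_{1*}\xi|>2\Lambda$.
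\item Given two such isotopies $\gamma,\gamma'$, there is a leafwise isotopy $q$ such that $q_0=\gamma_1$, $q_1=\gamma'_1$ near $x$, and $|q_{t*}\xi|>2$ for all $t$. Moreover, the path $\gamma_t(x)$ followed by $q_t(x)$ is homotopic in the leaf to $\gamma'_t(x)$, relative to its endpoints.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi_t$ be a path of covectors over a leafwise path $x_t$, which is either conormal and parallel, or nowhere conormal. Then $\xi_t$ is induced by the flow of a time-dependent leafwise vector field $Y_t$. In the first case, any $Y_t$ with $Y_t(x_t)=\dot{x}_t$ works. In the second case we also need $\dot\xi_t=-\xi_t\circ DY_t$ in foliated charts. This can be arranged because $DY_t(x_t)$ is an arbitrary linear map into $T\F$, and $\xi_t|_{T\F}\neq0$.

Item $i)$ follows, using Def.~\ref{def:cc} for $\xi/2$ if $\xi$ is conormal, and rescaling $\xi$ otherwise.

For $ii)$, we first join $\gamma_{1*}\xi$ to $\eta:=\gamma'_{1*}\xi$ by a path as above, of norm greater than $2$ and lying over the required homotopy class. If $\xi$ is conormal, Def.~\ref{def:cc} provides it. If not, we follow $\gamma_{t*}\xi$ backwards and $\gamma'_{t*}\xi$ forwards, multiplying by a suitable positive function of time. This yields a leafwise isotopy $q'$ starting at $\gamma_1$, with $q'_{1*}\xi=\eta$.

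The diffeomorphism $\psi=\gamma'_1\circ(q'_1)^{-1}$ fixes $\eta$. It is the end of a leafwise isotopy from the identity under which the base point of $\eta$ traces a loop that is contractible in its leaf. So in a foliated chart centered at this point, $\psi$ preserves each plaque and its orientation. Its derivative is a block matrix $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$ with $\det a>0$, satisfying $\eta_1a=\eta_1$ and $\eta_1b=0$, where $\eta_1=\eta|_{T\F}$. Such matrices form a connected group. Join the identity to $d\psi$ in this group, and then join $d\psi$ to the germ of $\psi$ by linear interpolation. This isotopy of germs is leafwise and fixes $\eta$. Cutting off its generating vector field and concatenating with $q'$ gives $q$.
\end{proof}

\section{A fixed point equation for nearby foliations}\label{sec:two}

In this section and the next, $\F$ is conormally connected.

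\subsection{Contracting families of operators}

We use tame maps in the sense of Hamilton \cite{hamilton}. The maps in this section are built from pseudodifferential operators, compositions, pointwise implicit functions and solutions of ordinary differential equations, so they are smooth tame (cf.\ \cite[\S II.2, \S II.3]{hamilton}). Vector bundles are regarded as summands of trivial ones.

Let $z$ range over the small sections of a vector bundle over $C$. A family $P_z$ of pseudodifferential operators is \textbf{admissible} if it is a finite sum of products of the following: fixed classical operators of order zero; bundle maps $\mu_z$; and commutators $[\nabla_{Y_z},A]$, where $A$ is fixed of order zero with scalar principal symbol. Here $\mu_z$ and the vector field $Y_z$ are smooth tame in $z$. Such a commutator has order zero, and its principal symbol is supported in the support of that of $A$.

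\begin{defi}\label{def:contracting}
A family of linear operators $K_z$ on a space of sections $\Gamma(\mathcal{E})$ is \textbf{contracting} if it is a finite sum of terms of two types:
\begin{enumerate}[(a)]
\item An admissible family $P_z$ whose principal symbol vanishes for $z=0$.
\item An operator $w\mapsto P_z(\mu_z\cdot w\circ\psi_z)$, where $P_z$ is admissible, and the bundle map $\mu_z$ and the diffeomorphism $\psi_z$ are smooth tame in $z$. The principal symbols of the $P_z$ must be supported in a fixed closed cone, possibly empty, on which $|\psi_{0*}\xi|\geq2|\xi|$. We also allow $\mu_z$ and $\psi_z$ to depend smoothly on $t\in[0,1]$, and then integrate over $t$.
\end{enumerate}
\end{defi}

The proof of the following result is deferred to \S\ref{app:analysis}.

\begin{prop}\label{prop:analytic}
Let $\mathcal{N}(w,y)\in\Gamma(\mathcal{E})$ be smooth tame near the origin of $\Gamma(\mathcal{E})\times\Gamma(\mathcal{E}')$, with $\mathcal{N}(0,0)=0$. Assume that the family $D_w\mathcal{N}$ is contracting, and set $L=\Id-D_w\mathcal{N}(0,0)$. Then $\im L$ has a finite dimensional complement $V$, and there is a continuous linear map $R:\Gamma(\mathcal{E})\to V$, restricting to an isomorphism $\ker L\to V$, such that
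\[
(w,y)\mapsto\big(w-\mathcal{N}(w,y)+Rw,\ y\big)
\]
is a diffeomorphism between neighborhoods of the origin. In particular, a small solution of $w=\mathcal{N}(w,y)$ is given by a smooth function of $(Rw,y)$.
\end{prop}

\subsection{Holonomy along leafwise isotopies}

Let $\gamma$ be a leafwise isotopy, and let $\alpha$ and $u\in\Gamma(G)$ be small. There is a unique path $u_t\in\Gamma(G)$ with $u_0=u$ such that the trajectories of $\gamma_t\circ\phi_{u_t}$ are tangent to $D_\alpha$. Indeed, the small discs $\gamma_t(\exp_xG_x)$ are transverse to $\F$, so the requirement is an ordinary differential equation for $u_t(x)\in G_x$. It involves $\alpha$ only through its value at $\gamma_t(\phi_{u_t}(x))$. Set $T_\gamma(u,\alpha):=u_1$. Then $T_\gamma(u,0)=u$, and variation of constants gives
\begin{equation}\label{eq:DT}
DT_\gamma(\delta u,\delta\alpha)=\mu\,\delta u+\int_0^1\mu_t\cdot\delta\alpha\circ\gamma_t\circ\phi_{u_t}\,dt
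\end{equation}
for bundle maps $\mu,\mu_t$ depending on $(u,\alpha)$. At the origin, $\mu=\Id$ and the second term is the integral of $\delta\alpha$ along the trajectories of $\gamma$, computed with the Bott connection.

We now make some choices. By Lemma~\ref{lem:isotopies} $i)$ and compactness, there are finitely many leafwise isotopies $\gamma^{k}$ from the identity to diffeomorphisms $\Phi_k$, such that the open cones
\[
\Sigma_k=\{\xi:|\Phi_{k*}\xi|>2\Lambda|\xi|\}
\]
cover $T^{*}C\setminus0$. Choose pseudodifferential operators $A_k,B_k$ of order zero on $\Gamma(G)$, with scalar principal symbols $a_k,b_k$ supported in $\Sigma_k$, such that
\[
\textstyle\sum_kA_k=\Id,\qquad b_k=1\ \text{on}\ \supp a_k.
\]
The first identity can be made exact by absorbing an operator of order $-1$ into $A_1$. Put
\[
h_k(\alpha):=T_{\gamma^{k}}(0,\alpha),\qquad\Phi_k^{\alpha}:=\Phi_k\circ\phi_{h_k(\alpha)}.
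\]

Next, fix a pair $(k,l)$. To a unit covector in $\supp b_k\cap\supp a_l$, we attach the isotopy given by Lemma~\ref{lem:isotopies} $ii)$ for $\gamma=\gamma^{l}$ and $\gamma'=\gamma^{k}$. To any other unit covector, we attach $\gamma^{l}$ reversed followed by $\gamma^{k}$. By compactness, we get finitely many isotopies $q^{klr}$ starting at $\Phi_l$, open sets $O_{klr}$ covering $C$, and operators $E_{klr}$ of order zero with scalar principal symbols $e_{klr}$, such that:
\begin{itemize}
\item $\sum_rE_{klr}=\Id$, and $E_{klr}u$ only depends on the restriction of $u$ to $O_{klr}$.
\item Near the closure of $O_{klr}$, the isotopy $q^{klr}$ ends at $\Phi_k$, and the trajectories of $\gamma^{l}$ followed by $q^{klr}$ are leafwise homotopic to those of $\gamma^{k}$.
\item $|q^{klr}_{t*}\xi|\geq2|\xi|$ for all $t$ and all $\xi\in\supp b_k\cap\supp a_l\cap\supp e_{klr}$.
\end{itemize}
For the first item, quantize a partition of unity by operators with kernels supported in $O_{klr}\times O_{klr}$. Then distribute the error of order $-1$ by composing it on the right with a partition of unity on $C$.

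\begin{lemma}\label{lem:holonomy}
If $\alpha$ is small and integrable, then:
\begin{enumerate}[i)]
\item $\Phi_l^{\alpha}$ preserves $D_\alpha$, and every form that is basic for $D_\alpha$.
\item $T_{q^{klr}}(h_l(\alpha),\alpha)=h_k(\alpha)$ on $O_{klr}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By construction, $\Phi_l^{\alpha}$ is the time-one map of a time-dependent vector field tangent to $D_\alpha$. This gives $i)$. Both sides of $ii)$, evaluated at $x$, record where the leaf of $D_\alpha$ through $x$ meets the disc $\Phi_k(\exp_xG_x)$. The leaf is continued along two paths which are homotopic in a leaf of $\F$. For small $\alpha$ the homotopy lifts to the leaves of $D_\alpha$, uniformly in $x$ by compactness. So the results agree.
\end{proof}

We rewrite $i)$ as a differential equation. For $X\in\Gamma(T\F)$, put $\nabla^{\alpha}_X:=\nabla_{X+\alpha(X)}$. Because the discs above are transverse to $D_\alpha$, the condition that $\Phi_l\circ\phi_u$ preserves $D_\alpha$ can be solved for $\nabla^{\alpha}_Xu$. We write the result as
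\begin{equation}\label{eq:J}
\nabla^{\alpha}_Xu=-\alpha(X)+J_l(u,\alpha)(X).
\end{equation}
Here $J_l$ is defined for all small $(u,\alpha)$, and its value at $x$ is a smooth function of $u(x)$, $\alpha(x)$ and $\alpha(\Phi_l\phi_u(x))$. Hence
\begin{equation}\label{eq:DJ}
DJ_l(\delta u,\delta\alpha)=\mu\,\delta u+\mu'\,\delta\alpha+\mu''\cdot\delta\alpha\circ\Phi_l\circ\phi_u .
\end{equation}
At the origin, $\mu'=0$ since $J_l(0,\alpha)=\Phi_l^{*}\alpha$, and $\mu=0$ since $\nabla$ extends the Bott connection.

\subsection{The gauge condition}

Define
\[
Q(\alpha):=\sum_kA_kh_k(\alpha)\in\Gamma(G).
\]
We will conjugate a nearby foliation so that $Q$ vanishes up to a finite dimensional space.

For nearby points $y,y'\in C$, let $c$ be the short geodesic from $y'$ to $y$. There is a unique curve tangent to $D_\alpha$ which starts at $y'$ and lies in the disc $\exp_{c(t)}G_{c(t)}$ at time $t$. Write its endpoint as $\exp_y\rho_\alpha(y,y')$, with $\rho_\alpha(y,y')\in G_y$. If $\alpha$ is integrable, the fibers of $\rho_\alpha(y,\cdot)$ are the plaques of $D_\alpha$ near $y$.

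\begin{lemma}\label{lem:gauge}
There is a smooth tame map $\widetilde{Q}(v,\alpha)$ such that $\widetilde{Q}(0,\alpha)=Q(\alpha)$ for all small $\alpha$, $\widetilde{Q}(v,\alpha)=Q(\phi_v^{*}\alpha)$ if $\alpha$ is integrable, and $\Id-D_v\widetilde{Q}$ is contracting.
\end{lemma}
\begin{proof}
Let $u=\widetilde{h}_k(v,\alpha)$ be the small section solving, at each point $x$, the equation
\[
\rho_\alpha\big(\Phi_k(x),\,\phi_v\Phi_k(\exp_xu(x))\big)=\rho_\alpha\big(\Phi_k(x),\,\Phi_k^{\alpha}\phi_v(x)\big).
\]
It exists by the implicit function theorem in $G_x$, and $\widetilde{h}_k(0,\alpha)=h_k(\alpha)$. For integrable $\alpha$, the equation says that $\phi_v\Phi_k(\exp_xu(x))$ lies in the plaque reached from $\phi_v(x)$ by continuation along $\gamma^{k}$. This property characterizes $h_k(\phi_v^{*}\alpha)$.

The section $v$ enters only through its values at $x$ and at $\Phi_k\phi_u(x)$. So
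\[
D_v\widetilde{h}_k(\delta v)=\mu\,\delta v+\mu'\cdot\delta v\circ\Phi_k\circ\phi_u,
\]
with $\mu=\Id$ at the origin. Set $\widetilde{Q}=\sum_kA_k\widetilde{h}_k$. Then $\Id-D_v\widetilde{Q}$ consists of terms $A_k(\Id-\mu)$ of type (a), and terms of type (b) with cone $\supp a_k$.
\end{proof}

From now on, $L:=D_v\widetilde{Q}(0,0)$, and $V\subset\Gamma(G)$ and $R$ are obtained by applying Prop.~\ref{prop:analytic} to $v-\widetilde{Q}(v,\alpha)$. Note that $Lv=-DQ(0)(d_\nabla v)$.

\subsection{Finiteness}

We call a subset $Y$ of a Fr\'echet space $X$ \textbf{finitely determined} if there are smooth germs $\pi:(X,0)\to(\R^{N},0)$ and $s:(\R^{N},0)\to(X,0)$ with $s(\pi(x))=x$ for all small $x\in Y$. The next result is the key step of the paper.

\begin{prop}\label{prop:finite}
The set of integrable $\alpha$ with $Q(\alpha)\in V$ is finitely determined. Moreover, $H^{1}(\F;N\F)$ is finite dimensional.
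\end{prop}
\begin{proof}
We set up a system with unknown $w=(\alpha,(w_k)_k)$ and parameter $g$. Here $w_k,g\in\Gamma(G)$, and $\alpha$ need not be integrable. Abbreviate
\[
u_l:=w_l+(\Id-B_l)h_l(\alpha),\qquad W_{kl}:=\sum_rE_{klr}\big(T_{q^{klr}}(u_l,\alpha)-u_l\big).
\]
Choose finitely many $X_a\in\Gamma(T\F)$ and $\theta^{a}\in\Omega^{1}(\F)$ with $\sum_a\theta^{a}\otimes X_a=\Id_{T\F}$. The system $w=\mathcal{N}(w,g)$ is
\begin{align}
w_k&=B_k\Big(g+\sum_lA_lW_{kl}\Big),\label{eq:sys1}\\
\alpha&=\sum_a\theta^{a}\otimes\Big(-\nabla^{\alpha}_{X_a}g+\sum_lA_l\big(J_l(u_l,\alpha)(X_a)\big)-\sum_{k,l}A_k[\nabla^{\alpha}_{X_a},A_l]W_{kl}\Big).\label{eq:sys2}
\end{align}

\noindent\underline{Claim 1:} If $\alpha$ is integrable, then $w_k=B_kh_k(\alpha)$ and $g=Q(\alpha)$ give a solution.

In this case $u_l=h_l(\alpha)$, and $W_{kl}=u_k-u_l$ by Lemma~\ref{lem:holonomy} $ii)$. So $\sum_lA_lW_{kl}=u_k-g$, which gives \eqref{eq:sys1}. Next, use \eqref{eq:J} together with $\sum_kA_k=\Id$ and $\sum_l[\nabla_X^{\alpha},A_l]=0$:
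\begin{align*}
\nabla^{\alpha}_Xg&=\sum_lA_l\nabla^{\alpha}_Xu_l+\sum_l[\nabla^{\alpha}_X,A_l]u_l\\
&=-\alpha(X)+\sum_lA_l\big(J_l(u_l,\alpha)(X)\big)+\sum_{k,l}A_k[\nabla^{\alpha}_X,A_l](u_l-u_k).
\end{align*}
This gives \eqref{eq:sys2}.

\medskip
\noindent\underline{Claim 2:} The family $D_w\mathcal{N}$ is contracting.

By \eqref{eq:DT} and \eqref{eq:DJ}, the derivative consists of the following terms.
\begin{itemize}
\item Varying $\alpha$ in $\nabla^{\alpha}$ gives $\nabla_{\delta\alpha(X_a)}g$ and $A_k[\nabla_{\delta\alpha(X_a)},A_l]W_{kl}$. As operators on $\delta\alpha$, these are built from $A_k$, $A_l$ and bundle maps which vanish at the origin, because $g$ and $W_{kl}$ do. They are of type (a).
\item The term $\mu'\delta\alpha$ in \eqref{eq:DJ} gives type (a). The last term in \eqref{eq:DJ} is preceded by $A_l$, so it gives type (b) with cone $\supp a_l$.
\item The integral in \eqref{eq:DT} for $q^{klr}$ is preceded by $B_kA_lE_{klr}$ or $A_k[\nabla^{\alpha}_{X_a},A_l]E_{klr}$. It gives type (b) with cone $\supp b_k\cap\supp a_l\cap\supp e_{klr}$.
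\item The remaining terms have the form $P\,\delta u_l$, where $P$ is admissible, vanishes at the origin, and has principal symbol supported in $\supp a_l$. Here
\[
\delta u_l=\delta w_l+(\Id-B_l)Dh_l(\delta\alpha).
\]
The first summand gives type (a). The principal symbol of $P(\Id-B_l)$ is identically zero, so by \eqref{eq:DT} the second summand gives type (b) with empty cone.
\end{itemize}

By the two claims and Prop.~\ref{prop:analytic}, there is a finite rank map $R'$ such that every small integrable $\alpha$ is given by a smooth function of $R'(\alpha,(B_kh_k(\alpha))_k)$ and $Q(\alpha)$. This proves the first statement.

Now let $\alpha$ be $d_\nabla$-closed. Adding an exact form, we may assume that $g:=DQ(0)\alpha$ lies in $V$. Let $u_k=Dh_k(0)\alpha$ be the integral of $\alpha$ along $\gamma^{k}$. By Stokes' theorem, $d_\nabla u_l=\Phi_l^{*}\alpha-\alpha$, where $\Phi_l^{*}$ now denotes the linear pullback of $N\F$-valued forms. For the same reason, the integral of $\alpha$ along $q^{klr}$ equals $u_k-u_l$ on $O_{klr}$. These are the linearizations of the two identities used in Claim 1. Hence $w=(\alpha,(B_ku_k)_k)$ solves the linearized system
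\[
\big(\Id-D_w\mathcal{N}(0,0)\big)w=D_g\mathcal{N}(0,0)g.
\]
Its solutions with $g\in V$ form a finite dimensional space, by Prop.~\ref{prop:analytic}.
\end{proof}

Choose operators on differential forms, again denoted by $A_k$, with principal symbols $a_k$ and with sum $\Id$. By Lemma~\ref{lem:holonomy} $i)$, a form $\eta$ which is basic for an integrable $D_\alpha$ satisfies
\begin{equation}\label{eq:basic}
\eta=\sum_kA_k(\Phi_k^{\alpha})^{*}\eta.
\end{equation}
The operators on the right form a contracting family, with parameter $\alpha$.

\begin{cor}\label{cor:basic}
The basic forms of $\F$ make up a finite dimensional space, and basic functions are locally constant. If $\F$ is a characteristic foliation, then $H^{1}(\F)$ is finite dimensional.
\end{cor}
\begin{proof}
The first assertion follows from \eqref{eq:basic} and Prop.~\ref{prop:analytic}. The powers of a basic function are then linearly dependent, so the function takes finitely many values. For the last assertion, $d_\nu$ has a finite dimensional kernel by \eqref{eq:kerdnu}, and a finite dimensional target by Prop.~\ref{prop:finite}.
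\end{proof}

\section{Construction of the Kuranishi families}\label{sec:three}

We treat foliations and coisotropic submanifolds together. Let $X$ be a Fr\'echet space, and suppose we are given the following smooth germs, all sending the origin to the origin:
\begin{itemize}
\item A map $\mathcal{M}$ from $X$ to a Fr\'echet space, with zero set $Z$.
\item A map $X\times\Gamma(G)\to X:(x,v)\mapsto x\cdot v$, such that $x\cdot0=x$, and $x\cdot v\in Z$ if and only if $x\in Z$.
\item A map $X\to\Omega^{1}(\F;G):x\mapsto\alpha_x$, such that for $x\in Z$, the form $\alpha_x$ is integrable and $\alpha_{x\cdot v}=\phi_v^{*}\alpha_x$.
\end{itemize}
Let $\delta$ be the derivative of $v\mapsto0\cdot v$ at the origin, and put $\mathcal{H}:=\ker D\mathcal{M}(0)/\im\delta$.

\begin{prop}\label{prop:slice}
Assume that $\dim\mathcal{H}<\infty$ and that $\{x\in Z:Q(\alpha_x)\in V\}$ is finitely determined. Then there are smooth germs $s:\mathcal{H}\to X$, $\tau:X\to\mathcal{H}$ and $v:X\to\Gamma(G)$, preserving the origins, such that:
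\begin{enumerate}[i)]
\item $Ds(0)$ sends each class to a representative, and $D\tau(0)$ restricts to the quotient map on $\ker D\mathcal{M}(0)$.
\item $s(\tau(x))=x\cdot v(x)$ for $x\in Z$, and $\tau(s(t))=t$ whenever $s(t)\in Z$.
\item If $\delta$ is injective, $s(t)\in Z$ and $s(t')=s(t)\cdot v$ with $t,t',v$ small, then $v=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $Q_X(x)=Q(\alpha_x)$, so that $L=DQ_X(0)\circ\delta$. Choose a continuous linear projection $\ell$ from $X$ onto the finite dimensional space $\delta(\ker L)$. Set
\begin{align*}
Z_0&:=\{x\in Z:\ Q_X(x)\in V,\ \ell(x)=0\},\\
S&:=\{x\in X:\ DQ_X(0)x\in V,\ \ell(x)=0\}.
\end{align*}
If $\delta v\in S$, then $Lv\in V$, so $Lv=0$ and $\delta v=\ell(\delta v)=0$. Hence $S\cap\im\delta=0$.

\medskip
\noindent\underline{Step 1:} We move the elements of $Z$ into $Z_0$.

By Prop.~\ref{prop:analytic}, the equation $\widetilde{Q}(v,\alpha)+Rv=y$ has a unique small solution $v(\alpha,y)$. As $y$ runs over $V$, we obtain all small $v$ with $\widetilde{Q}(v,\alpha)\in V$. The derivative of $y\mapsto v(0,y)$ at the origin is an isomorphism $V\to\ker L$. Let $V_1\subset V$ correspond to a complement of $\ker\delta$ in $\ker L$. The derivative at the origin of
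\[
V_1\to\delta(\ker L):y\mapsto\ell\big(x\cdot v(\alpha_x,y)\big)
\]
is an isomorphism for $x=0$. By the finite dimensional implicit function theorem with parameters, this map has a unique small zero $y(x)$, depending smoothly on $x$. Put $v(x)=v(\alpha_x,y(x))$ and $n(x)=x\cdot v(x)$.

By Lemma~\ref{lem:gauge} we have $n(Z)\subset Z_0$, and by uniqueness $v(x)=0$ for $x\in Z_0$. Linearizing the equations that define $v(x)$ shows that $Dn(0)$ is the projection onto $S$ along $\im\delta$. So we may identify $\mathcal{H}$ with $S\cap\ker D\mathcal{M}(0)$.

\medskip
\noindent\underline{Step 2:} We place $Z_0$ in a manifold with tangent space $\mathcal{H}$.

Take germs $\pi,s_0$ with $s_0\circ\pi=\Id$ on $Z_0$. The smooth map on $\R^{N}$
\[
\Theta(t)=\big(t-\pi s_0(t),\ \mathcal{M}(s_0(t)),\ Q_X(s_0(t))\bmod V,\ \ell(s_0(t))\big)
\]
vanishes on $\pi(Z_0)$. Composing $\Theta$ with finitely many continuous linear functionals, we get a submersion whose derivative at $0$ has kernel $\ker D\Theta(0)$. Its zero set $O$ is a manifold containing $\pi(Z_0)$, and $Ds_0(0)$ maps $T_0O$ injectively into $\mathcal{H}$. Let $\mathcal{H}'\subset\mathcal{H}$ be a complement to the image, and define
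\[
s_1:O\times\mathcal{H}'\to X:(t,t')\mapsto n(s_0(t)+t').
\]
Then $Ds_1(0)$ is an isomorphism onto $\mathcal{H}$, and $s_1(\pi(x),0)=x$ for $x\in Z_0$. With a continuous linear projection $\lambda:X\to\mathcal{H}$, set
\[
s:=s_1\circ(\lambda\circ s_1)^{-1},\qquad\tau:=\lambda\circ n.
\]

Item $i)$ is clear. Every small $x\in Z_0$ equals $s(\lambda(x))$, which gives the first half of $ii)$. If $s(t)\in Z$, then $s(t)=n(x)$ for some $x$, which necessarily lies in $Z$. So $s(t)\in Z_0$, and $\tau(s(t))=\lambda(s(t))=t$. In the situation of $iii)$, both $s(t)$ and $s(t')$ lie in $Z_0$, and $V_1=V$. The uniqueness in Step 1 gives $v=v(s(t))=0$.
\end{proof}

\begin{thm}\label{thm:fol}
Let $\F$ be a conormally connected foliation of a compact manifold. Then $H^{1}(\F;N\F)$ is finite dimensional, and there is a smooth family $\alpha_t$, with $t$ near $0\in H^{1}(\F;N\F)$ and $\alpha_0=0$, whose derivative at $0$ sends each class to a representative. Every foliation close to $\F$ is conjugate to some $D_{\alpha_t}$ by a small diffeomorphism.

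Moreover, suppose that a smooth finite dimensional family of foliations through $\F$ has first order deformations spanning $H^{1}(\F;N\F)$. Then every foliation close to $\F$ is conjugate to a member of that family by a small diffeomorphism.
\end{thm}
\begin{proof}
Take $X=\Omega^{1}(\F;G)$ and $\alpha\cdot v=\phi_v^{*}\alpha$, and let $\mathcal{M}=0$ be the integrability equation. By Prop.~\ref{prop:finite}, we can apply Prop.~\ref{prop:slice} and set $\alpha_t=s(t)$. For the last statement, the restriction of $\tau$ to the given family is a submersion by $i)$, so it takes every small value. By $ii)$, foliations with the same value of $\tau$ are conjugate.
\end{proof}

We now prove our main result.

\begin{thm}\label{thm:main}
Let $C\subset(M,\omega)$ be a compact coisotropic submanifold with conormally connected characteristic foliation $\F$. Then $H^{1}(\F)$ is finite dimensional, and there are smooth germs at the origin
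\[
H^{1}(\F)\to\Gamma(U):t\mapsto\sigma_t,\qquad\kappa:\Gamma(U)\to H^{1}(\F),
\]
with $\sigma_0=0$ and $\kappa(0)=0$. Setting $\K=\{t:\sigma_t\ \text{is coisotropic}\}$, they satisfy:
\begin{enumerate}[i)]
\item The derivative of $\sigma_t$ at $t=0$ sends each class to a representative.
\item $\kappa$ maps coisotropic sections into $\K$, and $\kappa(\sigma_t)=t$ for $t\in\K$.
\item Two small coisotropic sections have the same image under $\kappa$ if and only if their graphs are related by a small Hamiltonian isotopy.
\end{enumerate}
\end{thm}
\begin{proof}
Take $X=\mathcal{X}$ as in \S\ref{sub:coiso}. For $\beta\in\mathcal{X}$, put
\[
\eta_\beta=\omega_C-d\beta,\qquad\mathcal{M}(\beta)=\eta_\beta^{m+1},\qquad\beta\cdot v=\beta\cdot\phi_v .
\]
Since $\eta_\beta$ is non-degenerate on $G$, its orthogonal complement to $G$ is a graph $D_{\alpha_\beta}$. For $\beta\in Z$, this graph is $\ker\eta_\beta$. As $\eta_{\beta\cdot\phi}=\phi^{*}\eta_\beta$, we are in the setting of this section.

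We check the hypotheses of Prop.~\ref{prop:slice}. The linearized equation $d\beta\wedge\omega_C^{m}=0$ says that $\beta|_{T\F}$ is leafwise closed. Also $\delta v=-\iota_v\omega_C$, and these are all the one-forms vanishing on $T\F$. So $\mathcal{H}=H^{1}(\F)$, which is finite dimensional by Cor.~\ref{cor:basic}. The map $\delta$ is injective: if $\iota_v\omega_C=df$, then $f$ is basic, hence locally constant.

Let $\beta\in Z$ with $Q(\alpha_\beta)\in V$. By Prop.~\ref{prop:finite}, $\alpha_\beta$ is recovered smoothly from finitely many smooth functions of $\beta$. The form $\eta_\beta$ is basic for $D_{\alpha_\beta}$, so it solves \eqref{eq:basic}. Apply Prop.~\ref{prop:analytic} to that equation, with unknown $\eta-\omega_C$. It shows that $d\beta$ is recovered smoothly from $\alpha_\beta$ and finitely many further functions. By Hodge theory, $\beta$ is a continuous linear function of $d\beta$ and of its harmonic part. So the set of such $\beta$ is finitely determined.

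Let $s$ and $\tau$ be given by Prop.~\ref{prop:slice}.

\medskip
\noindent\underline{Claim:} If $\beta\in Z$ and $\phi\in\mathrm{Diff}(C)$ are small, then $\tau(\beta\cdot\phi)=\tau(\beta)$.

By Prop.~\ref{prop:slice} $ii)$, the elements $\beta_1=s(\tau(\beta))$ and $\beta_2=s(\tau(\beta\cdot\phi))$ satisfy $\beta_2=\beta_1\cdot\phi'$ for a small diffeomorphism $\phi'$. Define $v(x)=\rho_{\alpha_{\beta_1}}(x,\phi'(x))$. Then $\phi_v(x)$ and $\phi'(x)$ lie in the same plaque of $\ker\eta_{\beta_1}$. Joining them by leafwise geodesics gives a small path of diffeomorphisms $\phi^{r}$, with velocity in $\ker\eta_{\beta_1}$. For $\Psi=\mathfrak{m}(i,\beta_1)$ we have $\Psi^{*}\Omega_G=\eta_{\beta_1}$, so $b(\Psi\circ\phi^{r})$ is independent of $r$. Thus $\beta_2=\beta_1\cdot v$. Now Prop.~\ref{prop:slice} $iii)$ gives $\beta_1=\beta_2$, and applying $\tau$ proves the claim.

\medskip
Let $\sigma_t$ be the section whose graph is the image of $\mathfrak{m}(i,s(t))$, and let $\kappa(\sigma)=\tau(b(\sigma))$. By Lemma~\ref{lem:flux}, we have $b(\sigma_t)=s(t)\cdot\phi^{t}$ for a smooth family of diffeomorphisms with $\phi^{0}=\Id$. Differentiating at $t=0$ and restricting to $T\F$ gives $i)$. The same identity shows that $t\in\K$ exactly when $s(t)\in Z$. So $ii)$ follows from Prop.~\ref{prop:slice} $ii)$ and the claim.

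Finally, let $\sigma,\sigma'$ be coisotropic. If $\kappa(\sigma)=\kappa(\sigma')$, then $b(\sigma\circ\phi_v)=b(\sigma'\circ\phi_{v'})$ for small $v,v'$, and Lemma~\ref{lem:flux} $iii)$ provides the Hamiltonian isotopy. Conversely, such an isotopy takes $\sigma$ to $\sigma'\circ\phi$ for a small diffeomorphism $\phi$. Then $b(\sigma)=b(\sigma')\cdot\phi$, and the claim applies.
\end{proof}

\section{Implications and examples}\label{sec:four}

\subsection{Deformations with fixed characteristic foliation}

The following answers the question raised in \cite{geudens}, at the level of moduli spaces, for conormally connected foliations.

\begin{cor}\label{cor:fixed}
In the setting of Thm.~\ref{thm:main}, consider the small coisotropic sections whose characteristic foliation, viewed on $C$, is conjugate to $\F$ by a small diffeomorphism. Their image $\K_\F$ under $\kappa$ is a germ of submanifold of $H^{1}(\F)$, with tangent space $\ker(d_\nu)$ at $0$. If $d_\nu=0$, then $\K$ is a neighborhood of $0$, and every coisotropic submanifold near $C$ has foliation diffeomorphic to $\F$.
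\end{cor}
\begin{proof}
Let $E\subset\mathcal{X}$ be the finite dimensional space of those $\beta$ for which $d\beta$ is basic. Its small elements are exactly the small $\beta$ with $\ker\eta_\beta=T\F$. By the claim in the last proof, $\K_\F=\tau(E)$ as germs.

By \eqref{eq:kerdnu}, restriction to $T\F$ maps $E$ onto $\ker(d_\nu)$. The kernel of this map is represented by the basic one-forms. Let $E'\subset E$ be a complement to the kernel. By Prop.~\ref{prop:slice} $i)$, $\tau|_{E'}$ is an embedding near $0$, with tangent space $\ker(d_\nu)$.

Take a small $\beta'\in E'$ and a small basic one-form $\mu$, and put $\beta_r=\beta'+r\mu$. Define $v_r\in\Gamma(G)$ by $\iota_{v_r}\eta_{\beta_r}=\mu$, and let $\phi^{r}$ be its flow. Modulo exact forms,
\[
\frac{d}{dr}(\beta_r\cdot\phi^{r})=(\phi^{r})^{*}\big(\mu+\iota_{v_r}d\beta_r-\iota_{v_r}\omega_C\big)=0.
\]
Hence $\tau(\beta'+\mu)=\tau(\beta')$, so that $\K_\F=\tau(E')$. If $d_\nu=0$, this is a neighborhood of $0$, and the last assertion follows from Thm.~\ref{thm:main} $iii)$.
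\end{proof}

\subsection{Locally homogeneous examples}

Let $H=K\exp(\mathfrak{p})$ be the Cartan decomposition of a connected reductive group of linear transformations of a Euclidean space $W$. We assume that $K$ acts orthogonally, that $\mathfrak{p}$ consists of symmetric operators, and that
\begin{equation}\label{eq:rank}
\dim(\mathfrak{p}\,\xi)\geq2\qquad\text{for all}\ \xi\in W\setminus0.
\end{equation}
This holds for sums of copies of the standard representation, and of its dual, of $SL(n,\R)$, $SL(n,\mathbb{C})$ and $SU(n,1)$ with $n\geq2$.

\begin{lemma}\label{lem:convex}
For $\xi\neq0$, all sets $\{f>c\}$ of the function $f(gK)=|g^{-1}\xi|^{2}$ on $H/K$ are non-empty and connected.
\end{lemma}
\begin{proof}
Along the geodesic $g\exp(tY)K$, the second derivative of $f$ is $4|Y\exp(-tY)g^{-1}\xi|^{2}$. So $f$ is convex. If $gK$ is a critical point, then the critical set is $\{g\exp(Y)K:Yg^{-1}\xi=0\}$. By \eqref{eq:rank}, the non-critical points therefore form a non-empty connected set.

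By convexity, $|df|$ does not decrease along the unit speed upward gradient flow. So $f$ tends to infinity along this flow, uniformly on compact sets of non-critical points. In particular $\{f>c\}$ is non-empty. If it contains a critical point, it is all of $H/K$. Otherwise, join two of its points by a path of non-critical points, and push the path into $\{f>c\}$ with the flow. The endpoints stay in $\{f>c\}$ throughout.
\end{proof}

\begin{ex}
Let $\Gamma$ be a cocompact lattice in a Lie group $\mathcal{G}$, and let $\F$ be the foliation of $\Gamma\backslash\mathcal{G}$ by the orbits of a connected subgroup with Lie algebra $\mathfrak{h}$. Suppose that this subgroup acts on $W=(\mathfrak{g}/\mathfrak{h})^{*}$ through a group $H$ as above. The universal cover of each leaf fibers over $H/K$ with connected fibers, and $|\xi|^{2}$ is the pullback of $f$. So $\F$ is conormally connected.

If $\mathfrak{h}$ is the stabilizer of $\lambda\in\mathfrak{g}^{*}$, then $T\F$ is the kernel of the invariant form $d\lambda$. Thus Thm.~\ref{thm:main} applies to $\Gamma\backslash\mathcal{G}$ in its Gotay model. An instance is $\mathcal{G}=SL(n,\R)$ with $n\geq3$ and $\lambda(Y)=Y_{11}$. Here \eqref{eq:rank} holds because $SL(n-1,\R)$ acts on $W=\R^{n-1}\oplus(\R^{n-1})^{*}$.
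\end{ex}

\subsection{Torus bundles}

Let $B$ be a closed connected manifold with fundamental group $\Gamma$. A homomorphism $\varrho:\Gamma\to GL(d,\Z)$ defines a bundle $C=(\widetilde{B}\times\T^{d})/\Gamma$ with a suspension foliation $\F$. If $\varrho$ preserves a constant symplectic form on $\T^{d}$, then this form descends to a presymplectic form on $C$ with kernel $T\F$. In that case, we view $C$ as a coisotropic submanifold of its Gotay model.

\begin{thm}\label{thm:tori}
Assume that the suspension foliation $\F$ is conormally connected.
\begin{enumerate}[i)]
\item Every action of $\Gamma$ on $\T^{d}$ which is $\mathcal{C}^{\infty}$-close to $\varrho$ is smoothly conjugate to an affine action. If $H^{1}(\Gamma;\R^{d})=0$, it is smoothly conjugate to $\varrho$.
\item In the symplectic case, the local moduli space of $C$ is a neighborhood of $0$ in $H^{1}(B;\R)$, and all coisotropic submanifolds near $C$ have foliation diffeomorphic to $\F$.
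\end{enumerate}
\end{thm}
\begin{proof}
The flat bundle $N\F$ is pulled back from $B$. Consider leafwise forms with values in $N\F$ or, in the symplectic case, in $\R$. Their first cohomology is finite dimensional. By the open mapping theorem, the exact one-forms then form a closed subspace.

Fiberwise multiplication by $n$ is a covering map $[n]:C\to C$ preserving $\F$. Averaging over preimages defines a chain map $[n]_{*}$ with $[n]_{*}[n]^{*}=\Id$. By finite dimensionality, $[n]^{*}[n]_{*}$ also induces the identity on $H^{1}$. This operator averages over the translations by $n$-torsion points, so it converges to the average over the fibers as $n\to\infty$. Hence each closed one-form is cohomologous to its fiber average. This gives
\[
H^{1}(\F;N\F)=H^{1}(\Gamma;\R^{d}),\qquad\text{and in the symplectic case}\quad H^{1}(\F)=H^{1}(B;\R).
\]

A closed, fiberwise constant $\alpha$ is integrable, and its holonomy is affine. By Thm.~\ref{thm:fol}, every foliation near $\F$ is conjugate to such a $D_\alpha$ by a small diffeomorphism. Actions near $\varrho$ suspend to foliations near $\F$, and a small conjugacy of suspensions induces a conjugacy of the actions, by projection along the leaves to a fiber. This proves $i)$. For $ii)$, every class in $H^{1}(\F)$ has a closed extension, so $d_\nu=0$ and Cor.~\ref{cor:fixed} applies.
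\end{proof}

\begin{ex}\label{ex:shimura}
Let $\Gamma\subset H$ be a torsion-free cocompact lattice which preserves a lattice in $W^{*}$, and let $B=\Gamma\backslash H/K$. If \eqref{eq:rank} holds, then Thm.~\ref{thm:tori} applies, by Lemma~\ref{lem:convex}.

For instance, let $\mathcal{O}$ be an order in an indefinite quaternion division algebra over $\mathbb{Q}$. Let $\Gamma$ be a torsion-free subgroup of finite index in its group of units of norm one. Then $\Gamma\subset SL(2,\R)$ is the fundamental group of a closed surface of genus $g\geq2$. It acts by left multiplication on $\T^{4}=(\mathcal{O}\otimes\R)/\mathcal{O}$, where $\mathcal{O}\otimes\R=\R^{2}\oplus\R^{2}$. For $a\in\mathcal{O}\setminus0$ of trace zero, the action preserves the integral symplectic form $\varpi(x,y)=\mathrm{tr}(a\bar{x}y)$.

We obtain a six dimensional coisotropic submanifold of codimension two, whose local moduli space is a neighborhood of $0$ in $\R^{2g}$. Also, every perturbation of this surface group action is conjugate to an affine action. Replace $B$ by $B\times\R P^{2}$, and let the new generator act by $-\Id$. Then the first cohomology with coefficients in $\R^{4}$ vanishes, so the action of $\Gamma\times\Z/2\Z$ on $\T^{4}$ is locally rigid.

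Quaternion division algebras over imaginary quadratic fields give, in the same way, actions of cocompact Kleinian groups on $\T^{8}$. Division algebras of degree $n+1$ over such fields, with an involution of the second kind of signature $(n,1)$, give actions of cocompact lattices in $SU(n,1)$.
\end{ex}

We finish with an example to which the Main Theorem applies although the deformation problem is obstructed.

\begin{ex}
Let $C'\to B$ be the $\T^{4}$-bundle over a surface from Ex.~\ref{ex:shimura}, with presymplectic form $\varpi$. The class $[\varpi]$ is rational, because it lies in the $4$-eigenspace of $[2]^{*}$, which injects into $H^{2}(\T^{4})$. On $C'\times_BC'$, let $\varpi_1,\varpi_2$ be the pullbacks of $\varpi$ by the projections. Write its pullback by fiberwise addition as $\varpi_1+\varpi_{12}+\varpi_2$. Let $C$ be a circle bundle over $C'\times_BC'$ with a connection form $\theta$, such that $d\theta$ is a non-zero multiple of $\varpi_{12}$. Put $\omega_C=\varpi_1$.

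The characteristic foliation of $C$ is pulled back from $C'$ by a fibration with connected fibers, so it is conormally connected. The form $\theta|_{T\F}$ is leafwise closed. By \cite[Cor.~4.15]{geudens}, its Kuranishi obstruction is, up to sign, the pairing of $d_\nu[\theta|_{T\F}]$ with itself by means of $\omega_C^{-1}$. This is a non-zero multiple of $[\varpi_2|_{T\F}]\in H^{2}(\F)$. A torus fiber of the second factor lifts into a leaf, and $\varpi_2$ is symplectic on it. So the obstruction does not vanish.
\end{ex}

\section{Appendix}

\subsection{The proof of Prop.~\ref{prop:analytic}}\label{app:analysis}

Let $\Delta=\Id+\nabla^{*}\nabla$ and $\|w\|_s=\|\Delta^{s/2}w\|_{L^{2}}$. The point of the next estimate is that the neighborhood does not depend on $s$.

\begin{lemma}\label{lem:estimate}
Let $K_z$ be a contracting family. There are integers $s_0,k$ and a neighborhood of $z=0$ on which, for all integers $s\geq s_0$,
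\[
\|K_zw\|_s\leq\tfrac12\|w\|_s+C_s\big(\|w\|_{s-1}+\|z\|_{s+k}\|w\|_0\big).
\]
\end{lemma}
\begin{proof}
Call a quantity \emph{negligible} if it is bounded by $C_s(\|w\|_{s-1}+\|z\|_{s+k}\|w\|_0)$, with $k$ and the neighborhood independent of $s$. Consider one term $Tw=P(\mu\cdot w\circ\psi)$, where $\mu$ and $\psi$ are identities for type (a). Our bounds are uniform in the parameter $t$ of Def.~\ref{def:contracting}, so they can be integrated.

In $\nabla^{s}Tw$, move the derivatives to the right, using commutators, the Leibniz rule and the chain rule. For a factor $[\nabla_Y,A]$, we use the Jacobi identity and the fact that the $L^{2}$ operator norm of such a commutator is bounded by a fixed $\mathcal{C}^{k}$-norm of $Y$. If only $s-i$ derivatives reach $w$, then at most $i$ derivatives in total fall on the coefficients. By tameness and interpolation, such a term has $L^{2}$-norm at most
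\[
C_s(1+\|z\|_{i+k})\|w\|_{s-i}.
\]
For $i\geq1$ this is negligible, by interpolation again. Likewise $\|Tw\|_{s-1}$ is negligible. Since $\|f\|_s\leq\|\nabla^{s}f\|_0+C_s\|f\|_{s-1}$, it remains to bound the leading term
\[
\widetilde{P}\Big(\big((d\psi^{T})^{\otimes s}\otimes\mu\big)\cdot(\nabla^{s}w)\circ\psi\Big).
\]
Here $\widetilde{P}$ has principal symbol $\Id\otimes\sigma(P)$.

Write $\nabla^{s}w=(\nabla^{s}\Delta^{-s/2})f$, where $f=\Delta^{s/2}w$. The operator in parentheses has order zero, and its principal symbol at $\eta$ is $(\sqrt{-1}\,\eta/|\eta|)^{\otimes s}$. So the leading term equals $S(f\circ\psi)$ for a pseudodifferential operator $S$ of order zero. Taking $\eta=\psi_{*}\xi$, so that $d\psi^{T}\eta=\xi$, we find
\[
|\sigma(S)(\xi)|\leq|\sigma(P)(\xi)|\,|\mu|\left(\frac{|\xi|}{|\psi_{*}\xi|}\right)^{s}.
\]
For type (a), this is as small as we like for $z$ near $0$, independently of $s$. For type (b), we have $|\psi_{z*}\xi|\geq\frac32|\xi|$ on the cone when $z$ is near $0$. So the symbol is bounded by $c\,(2/3)^{s}$, with $c$ independent of $s$.

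For every $\epsilon>0$, an operator of order zero satisfies
\[
\|Sf\|_0\leq(\sup|\sigma(S)|+\epsilon)\|f\|_0+C\|f\|_{-1},
\]
see \cite[Ch.~II]{taylor}. The constant $C$ is controlled by $\epsilon$ and by finitely many symbol seminorms, whose number depends only on $\dim C$. So for each $s$ it is uniform in $z$, as long as $\|z\|_k$ stays bounded for a fixed large $k$. Composition with $\psi_z$ is uniformly bounded on $L^{2}$ and on $H^{-1}$, and $\|f\|_{-1}=\|w\|_{s-1}$. Summing over the finitely many terms of $K_z$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:analytic}]
Put $z=(w,y)$ and $K_z=D_w\mathcal{N}(z)$. By Lemma~\ref{lem:estimate} and interpolation,
\begin{equation}\label{eq:apriori}
\|f\|_s\leq C_s\big(\|(\Id-rK_z)f\|_s+(1+\|z\|_{s+k})\|f\|_0\big)
\end{equation}
for $s\geq s_0$ and $0\leq r\leq1$. So $\Id-rK_z$ is semi-Fredholm on the Sobolev space $H^{s}$. By continuity of the index in $r$, the operator $\Id-K_z$ is Fredholm of index zero on $H^{s}$.

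As $s$ grows, the kernel of $L=\Id-K_0$ on $H^{s}$ can only shrink, while the dimension of its cokernel can only increase. So the kernel is independent of $s$, and consists of smooth sections. Let $V$ be a space of smooth sections complementary to $L(H^{s_0})$. Let $R$ be the $L^{2}$-projection onto $\ker L$, followed by an isomorphism onto $V$. Then $L_z:=\Id-K_z+R$ has index zero on each $H^{s}$, and $L_0$ is injective. Hence $L_0$ is bijective on smooth sections, and $V$ is a complement to $\im L$ there.

We claim that $\|f\|_{s_0}\leq C\|L_zf\|_{s_0}$ for $z$ near $0$. Otherwise there are $z_n\to0$ and $f_n$ with $\|f_n\|_{s_0}=1$ and $\|L_{z_n}f_n\|_{s_0}\to0$. A subsequence converges in $L^{2}$ to some $f\in H^{s_0}$, and $f\neq0$ by \eqref{eq:apriori}. The operators $K_{z_n}$ are uniformly bounded on $L^{2}$ and converge strongly to $K_0$. So $L_0f=0$, a contradiction.

It follows that, for $z$ in one neighborhood of $0$, the operator $L_z$ is invertible on all $H^{s}$ with $s\geq s_0$. By \eqref{eq:apriori}, the inverses satisfy the tame estimate
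\[
\|L_z^{-1}f\|_s\leq C_s\big(\|f\|_s+\|z\|_{s+k}\|f\|_{s_0}\big).
\]
They depend continuously on $z$, since $L_z^{-1}-L_{z'}^{-1}=L_z^{-1}(L_{z'}-L_z)L_{z'}^{-1}$.

The derivative of the map in Prop.~\ref{prop:analytic} is triangular, with diagonal entries $L_z$ and $\Id$. We conclude by the Nash-Moser theorem \cite[Thm.~II.3.1.1 and Thm.~III.1.1.1]{hamilton}. It states that a smooth tame map between tame Fr\'echet spaces is a local diffeomorphism if its derivative has a continuous tame family of inverses on an open set.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:flux}}\label{app:flux}

\begin{proof}
$i)$ The first identity is Cartan's formula. For the second, use a path from $i$ to $i\circ\phi$, followed by $\Psi_s\circ\phi$. For the third, use the path $s\sigma$, whose velocity contracts with $\Omega_G$ to $-p^{*}j(\sigma)$.

$ii)$ Let $\widetilde\gamma=((p\circ\Psi)^{-1}\circ p)^{*}\gamma$, so that $\Psi^{*}\widetilde\gamma=\gamma$. Near $C$, put $\Omega_s=\Omega_G-s\,d\widetilde\gamma$ and define $Y_s$ by $\iota_{Y_s}\Omega_s=\widetilde\gamma$. The flow $\chi_s$ of $Y_s$ satisfies $\chi_s^{*}\Omega_s=\Omega_G$. For $\Psi_s=\chi_s^{-1}\circ\Psi$, we get
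\[
\Psi_s^{*}\big(\iota_{\dot\Psi_s}\Omega_G\big)=-\Psi^{*}(\iota_{Y_s}\Omega_s)=-\gamma.
\]
So we can take $\mathfrak{m}(\Psi,\gamma)=\Psi_1$.

$iii)$ Along a Hamiltonian isotopy, the integrand defining $b$ is exact. Conversely, assume that $b(\Psi)=b(\Psi')$. Take a small path $\Psi_s$ from $\Psi$ to $\Psi'$, and replace it by $\mathfrak{m}(\Psi_s,b(\Psi)-b(\Psi_s))$. The endpoints are unchanged, and $b$ is now constant along the path. Hence $\Psi_s^{*}(\iota_{\dot\Psi_s}\Omega_G)=df_s$ for a small smooth family of functions $f_s$. Extend $f_s\circ\Psi_s^{-1}$ to a small compactly supported function $F_s$ on $U$, with $dF_s=\iota_{\dot\Psi_s}\Omega_G$ at the points of $\Psi_s(C)$. The Hamiltonian flow of $F_s$ takes $\Psi$ to $\Psi'$.
\end{proof}

\end{document}
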